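# Learning Filters for Nearest Neighbor Search

Claude

*Autonomous unpublished manuscript*

## Abstract

We study exact nearest neighbor search over $n$ points in $\mathbb R^d$ when the data structure is learned from sample queries. Khanna, Padaki and Waingarten achieved query time $nd/(\log n)^c$, for a small constant $c$, assuming a perfect balanced halfspace tree, Gaussian-like marginals and $d=\mathrm{polylog}(n)$. We achieve query time $d\cdot n^{1-1/(\log\log n)^{O(1)}}$ with near-linear space, and $nd/2^{(\log n)^{1/3-o(1)}}$ with linear space. These bounds hold for all $\log n\le d\le n$ and need no assumption on the dataset marginal. They do need the queries to be anticoncentrated in projections of dimension up to $\log n$, rather than only on lines. Under the original Gaussian-like conditions, we obtain expected query time $O(nd\log\log n/\log n)$ without any tree.

The main tool is a dichotomy: a typical cell of the unknown tree is either far from the origin or extremely thin. In both cases, a useful filter for the cell can be built from the queries of a single dataset point.

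## 1 Introduction

In *nearest neighbor search*, we preprocess a set $P\subset\mathbb R^d$ of $n$ points so that, given a query $q$, we can find the point of $P$ closest to $q$ in Euclidean distance. A linear scan takes time $O(nd)$. For exact search in high dimensions, little better is known in the worst case. This paper asks how much can be saved when queries come from a distribution that the preprocessing algorithm can sample.

**Learning Nearest Neighbor Data Structures.** We use the model of Khanna, Padaki and Waingarten [KPW26]. The learner receives $P$ and samples $(q,p^\star)\sim\mathcal D$, where $p^\star$ is the nearest neighbor of $q$. In polynomial time, it must build a data structure that answers a fresh query from $\mathcal D$ correctly with probability $1-o(1)$.

**Perfect Halfspace Trees.** A halfspace tree routes a query to a leaf by testing one affine inequality at each internal node. It is *perfect* if the leaf is always labeled by the query's nearest neighbor. A perfect balanced tree answers queries in time $O(d\log n)$. The learner is promised that one exists, but is not given it.

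The main theorem of [KPW26] turns this promise into $O(nd)$ space and query time $nd/(\log n)^c$, for a small constant $c>0$. It assumes that $d=\mathrm{polylog}(n)$ and that both marginals of $\mathcal D$ are Gaussian-like. The saving is limited by the cost of learning cuts with polynomials: a speedup of $S$ takes time $d^{\mathrm{poly}(S)}$. In particular, their query time exceeds $n$ already for $d=\log n$.

### 1.1 Related Work

The closest work is [KPW26], and we know of no later improvement to its bound. It builds on the data-driven framework of Gupta and Roughgarden [GR17]. Cayton and Dasgupta [CD07] used sample queries to tune nearest neighbor data structures, and Kalavas and Psarros [KP26] use them to build partition trees for approximate range counting.

Our data structure stores overlapping regions, each with a list of points. This is the format of locality-sensitive filtering [BDGL16, Chr17], although our regions are learned rather than random. We select them as in greedy set cover. A similar covering strategy is used by Patel and Vempala [PV26] to learn polyhedra. The known distribution-free algorithms for intersections of halfspaces [APS26, PV26] take time exponential in $\sqrt d$, which is too slow here.

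The weights in Section 5 are a regularized form of the optimal designs of Kiefer and Wolfowitz [KW60]. Section 7 combines random sampling [Cla88] with table lookups on quantized vectors, as in product quantization [JDS11]. It then verifies candidates using an error bound, as in [GL24].

### 1.2 Our Results

**Theorem 1** (Main Theorem, informal version of Theorem 4.1). *Let $\log n\le d\le n$. Suppose that $\mathcal D$ has subgaussian queries and admits a perfect balanced halfspace tree. Then one can learn, in polynomial time, a data structure with success probability $1-o(1)$ and the following guarantees.*

| | Further assumption | Space | Query time |
|---|---|---|---|
| (a) | anticoncentration up to dimension $\log n$ | $O(nd)$ | $nd/2^{(\log n)^{1/3-o(1)}}$ |
| (b) | anticoncentration up to dimension $\log n$ | $O(nd)+n^{1+o(1)}$ | $d\cdot n^{1-1/(\log\log n)^{O(1)}}$ |
| (c) | the tree has constant margin | $O(nd)$ | $d\cdot n^{1-\Omega(1)}$ |

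For $d=\mathrm{polylog}(n)$, all three query times are smaller than $n/(\log n)^C$ for every constant $C$.

The assumption in (a) and (b) says that, for $k\le\log n$, each $k$-dimensional projection of the query has density at most $L^k$. The anticoncentration condition of [KPW26, Appendix B] is the case $k=1$. The stronger version holds for the standard Gaussian, for product distributions with bounded densities [RV15], and for any distribution after adding Gaussian noise of constant variance. It survives rotations, mixtures, and conditioning on events of constant probability.

Our second result keeps the query assumptions of [KPW26, Appendix B] unchanged. It improves their query time and drops the tree, the dataset assumption and the upper bound on $d$.

**Theorem 2.** *Let $d\ge\log n$ and let $P$ be arbitrary. Suppose the queries are subgaussian and anticoncentrated in dimension one. There is a randomized data structure, built in polynomial time, with space $O(nd)$, success probability $1-1/n$, and expected query time $O(nd\log\log n/\log n)$.*

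Thus a logarithmic speedup does not need the tree at all. Theorem 1 shows that the tree can give much more.

**Remark** (What Is Not Proved). We do not obtain a superpolylogarithmic speedup from one-dimensional anticoncentration alone, or a polynomial speedup without a margin. Also, [KPW26] state their formal theorem under a polynomial approximation condition, which they derive from the Gaussian-like conditions. Our results do not cover that more abstract hypothesis.

## 2 Technical Overview

We never learn a cut of the perfect tree $T^\star$. Instead, we look at its cells of probability about $n^{-1/4}$ and learn *filters* for them. A filter is a simple region that contains a noticeable fraction of a cell's queries but a much smaller fraction of all queries. The proof has three steps.

**Step 1: One filter suffices.** We repeatedly choose a filter, list the dataset points whose uncovered queries often fall in it, and remove those queries. It is enough that, in every round, a polynomial-size family of candidates contains one good filter for one cell (Section 4).

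**Step 2: Cells are far or thin.** The cells are disjoint, so a typical cell has small measure under any fixed Gaussian. We use a Gaussian much narrower than the query distribution. If the cell's mean is near the origin, then its small Gaussian measure forces it to be thin.

If this thinness were spread over many directions, anticoncentration would make the cell's query probability much smaller than its Gaussian measure. That cannot hold for a typical cell. So the thinness lies in few directions, and some of them are extremely thin (Section 5).

**Step 3: One dataset point reveals the filter.** Since $T^\star$ is perfect, all queries with the same nearest neighbor lie in the same cell. If the cell is far, the mean of one such group is the normal of a good halfspace filter. If the cell is thin, its thin directions lie close to the low-variance subspace of one such group. Anticoncentration bounds the dimension of this subspace, so we can search it exhaustively (Section 6).

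## 3 Preliminaries

We write $t:=\ln n$ and $\lambda:=\ln\ln n$, and let $\Pi_V$ be the orthogonal projection onto $V$. The parameters $B,L,C_0\ge1$ and $\gamma>0$ are constants known to the learner. Asymptotic notation may depend on them, and $n$ is sufficiently large. We use the real RAM with $O(\log n)$-bit indices, and treat eigendecomposition as a polynomial-time primitive.

**Definition 3.1.** The queries are *$B$-subgaussian* if $\Pr[|\langle h,q\rangle|\ge x]\le 2e^{-x^2/B^2}$ for all unit vectors $h$ and all $x\ge 0$. They are *$L$-anticoncentrated up to dimension $r$* if
$$\Pr[\Pi_Vq\in E]\le L^k\,\mathrm{vol}_k(E)$$
for every subspace $V$ of dimension $1\le k\le r$ and every measurable $E\subseteq V$.

For $r=1$, these are the conditions of [KPW26] up to constant factors in $B$ and $L$.

**Definition 3.2.** A halfspace tree has $n$ leaves, labeled bijectively by $P$. It is *perfect* if $q$ almost surely reaches the leaf labeled $p^\star$. It is *shallow* if every node reached with probability at least $1/n$ has depth less than $J:=\lceil C_0t\rceil$. It has *margin $\gamma$* if $q$ is almost surely at distance at least $\gamma$ from each hyperplane on its path.

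A $1/3$-balanced tree is shallow with $C_0=3$, whether balance is measured by leaves or by probability.

**Fact 3.3** (Šidák [Šid67]). *If $(Z_i)$ is a centered Gaussian vector, then $\Pr[\forall i:|Z_i|<1]\ge\prod_i\Pr[|Z_i|<1]$.*

**Fact 3.4** (Fischer's inequality and Cauchy–Binet). *Given vectors $g_i$, let $V(I)$ be the square root of the Gram determinant of $\{g_i:i\in I\}$, with $V(\emptyset)=1$. Then $V(I\cup I')\le V(I)V(I')$ for disjoint $I,I'$, and*
$$\det\Big(\mathrm{Id}+\sum_i c_ig_ig_i^\top\Big)=\sum_I V(I)^2\prod_{i\in I}c_i.$$

The learner works with one sample of pairs, whose empirical measure we denote by $\hat\mu$. For a region $F$, $\hat\mu(F)$ is the fraction of pairs whose query lies in $F$. For $p\in P$, $\hat\mu(p)$ is the fraction labeled $p$. Set $\Delta:=n^{-10}$ and $R:=4B\sqrt t$.

**Lemma 3.5** (Sampling, proof in Appendix A). *Let $d\le n$ and let the queries be $B$-subgaussian. With probability $1-O(1/n)$, a sample of size $n^{O(1)}$ has the following properties.*

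1. *Let $Y\subseteq P$, and let $E$ be a union or intersection of at most $n+1$ sets, each defined by an inequality of degree at most two. Then the empirical and true probabilities of $\{q\in E,\ p^\star\in Y\}$ differ by at most $\Delta$.*
2. *For every subset $Z$ of the sample with $\hat\mu(Z)\ge n^{-2}$ and every unit vector $h$, we have $\mathbb E_{q\sim Z}[\langle h,q\rangle^4]\le R^4$.*

In Sections 4–6 we condition on these properties. We also condition on the almost sure event that the sampled pairs respect perfectness and, where assumed, the margin.

## 4 A Greedy Learning Algorithm: Theorem 1

**Theorem 4.1** (Formalization of Theorem 1). *Let $d\le n$. Suppose that $\mathcal D$ has $B$-subgaussian queries and admits a perfect shallow halfspace tree $T^\star$. In each case below, a polynomial-time learner outputs, with probability $1-O(1/n)$, a data structure with worst-case query time $O(nd\,e^{-G/2})$ and success probability at least $1-e^{-G/3}$ over $\mathcal D$.*

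- *(a) The queries are $L$-anticoncentrated up to dimension $\lceil\log_2n\rceil$. Here $G=t^{1/3}/\lambda^3$ and the space is $O(n(d+\log n))$.*
- *(b) The assumption is as in (a). Here $G=t/\lambda^{11}$ and the space is $O(nd)+n^{1+O(1/\sqrt\lambda)}$.*
- *(c) $T^\star$ has margin $\gamma$. Here $G=ct$ for a constant $c\in(0,1/20]$, and the space is $O(n(d+\log n))$.*

Set $\delta:=e^{-G}$. The algorithm uses one more parameter $\alpha$. We take $\alpha=G/t$ in case (a), $\alpha=e^{-19t/\sqrt\lambda}$ in case (b), and a small constant $\alpha$ in case (c). For a region $F$, define
$$\alpha_F:=\max\{\alpha,\ e^G\hat\mu(F)\}.$$

> **Algorithm GreedyCover.**
>
> Call $p$ *heavy* if $\hat\mu(p)>n^{-1/4}$. Let $X$ be the set of sampled pairs whose labels are not heavy. At all times, $X_p$ denotes the pairs in $X$ labeled $p$. Repeat:
>
> 1. **Discard.** For each $p$ with $\hat\mu(X_p)<\delta\max\{\hat\mu(p),1/n\}$, remove $X_p$ from $X$. Call $p$ *live* if $X_p\neq\emptyset$. Stop if $\hat\mu(X)<\delta$.
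> 2. **List.** For each candidate filter $F$ (Section 6), let $\mathrm{List}(F)$ consist of the live points $p$ with $|X_p\cap F|\ge\alpha_F|X_p|$.
> 3. **Cover.** Choose $F$ maximizing $\sum_{p\in\mathrm{List}(F)}|X_p\cap F|$. Store $F$ and its list, and remove these pairs from $X$.
>
> **Query.** Test $q$ against every stored filter. Scan the heavy points and the lists of the filters containing $q$, stopping after $ne^{-G/2}$ list entries. Return the closest point seen.

The algorithm never uses $T^\star$. In the analysis, $T^\star$ supplies a cell on which progress is possible. Let $\nu_\tau$ denote the Gaussian measure $\mathcal N(0,\tau^2\mathrm{Id})$, and identify each node of $T^\star$ with the region that reaches it.

**Claim 4.2** (Typical Cell). *Whenever Step 2 is reached, and for every $\tau>0$, there is a node $v$ of depth at most $J$ such that $w:=\hat\mu(X\cap v)$ satisfies*
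$$n^{-1/3}\le w\le n^{-1/4}\qquad\text{and}\qquad \nu_\tau(v)\le 2w/\delta .$$
*Moreover, $X\cap v$ is a union of sets $X_p$.*

*Proof.* By perfectness, the pairs reaching a node are those whose labels lie below it. This gives the last assertion.

Call a node *big* if its empirical mass exceeds $n^{-1/4}$. By Lemma 3.5(1), big nodes have probability at least $1/n$, so their depth is less than $J$. Hence there are at most $Jn^{1/4}$ of them. Call a node a *cell* if it is not big but its parent is. There are at most $2Jn^{1/4}$ cells, they are disjoint, and they cover $X$.

Cells with $w<\delta/(8Jn^{1/4})$ hold mass at most $\delta/4$ of $X$. Cells with $w<\delta\nu_\tau(v)/2$ hold mass at most $\delta/2$, because $\sum_v\nu_\tau(v)\le1$. Since $\hat\mu(X)\ge\delta$, some cell is of neither kind. Finally, $\delta\ge n^{-1/20}$ gives $\delta/(8Jn^{1/4})\ge n^{-1/3}$. ∎

For such a cell, let $\rho$ be the uniform distribution on the queries of $X\cap v$. We call $F$ *good* if $\rho(F)\ge2\alpha_F$.

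**Lemma 4.3** (Good Filter, proof in Section 6). *In each case of Theorem 4.1 and in each round, one can compute in polynomial time a family of candidates containing a good filter for some cell as in Claim 4.2. Each candidate is defined by one inequality of degree at most two, and can be stored and tested in $O(d\log n)$ space and time.*

*Proof of Theorem 4.1 assuming Lemma 4.3.*

**Number of rounds.** Let $F$ be good. Each unlisted point has less than an $\alpha_F$ fraction of its remaining queries in $F$. So choosing $F$ would remove mass at least $w(\rho(F)-\alpha_F)\ge w\alpha\ge n^{-1/2}$. The greedy choice removes at least as much. Hence there are at most $\sqrt n$ rounds, and the learner runs in polynomial time.

**Lists.** Listing $p$ under $F$ multiplies $\hat\mu(X_p)$ by at most $1-\alpha_F$. The point $p$ is listed only while $\hat\mu(X_p)\ge\delta\hat\mu(p)$. So all its listings except the last have $\sum\alpha_F\le\ln(1/\delta)=G$, and the last has $\alpha_F\le 1$. Therefore
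$$\sum_{F:\ p\in\mathrm{List}(F)}\alpha_F\le G+1. \tag{1}$$
Since $\alpha_F\ge\alpha$, the lists have total length at most $n(G+1)/\alpha$. Adding $O(nd)$ for the points and filters gives the three space bounds.

**Query time.** Testing the filters and scanning the heavy points takes time $O(d\sqrt n\log n)$. Scanning the lists takes time $O(nde^{-G/2})$, which dominates.

**Success probability.** Step 1 discards total mass at most $2\delta$, and less than $\delta$ remains at the end. We apply Lemma 3.5(1) to each label $p$ and the union of the filters listing it. Except with probability $3\delta+n\Delta$, the point $p^\star$ is heavy or is listed by a filter containing $q$.

Next, $\hat\mu(F)\le e^{-G}\alpha_F$. By (1) and Lemma 3.5(1), the lists of the filters containing $q$ have expected total length at most
$$n(G+1)e^{-G}+n^{3/2}\Delta.$$
By Markov's inequality, the scan is cut short with probability at most $(G+2)e^{-G/2}$. The two failure probabilities sum to at most $e^{-G/3}$. ∎

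## 5 Cells Are Far or Thin

Fix a cell $v$ as in Claim 4.2, and let $m:=\mathbb E_\rho[q]$.

**Lemma 5.1** (Dichotomy). *Assume the queries are $L$-anticoncentrated up to dimension $r=\lceil\log_2n\rceil$. Let $G\le k_0=o(t)$, and set*
$$A:=2\ln(4J),\qquad \kappa:=(4e^2L)^{-2},\qquad \tau^2:=\kappa/A.$$
*For the cell given by Claim 4.2 with this $\tau$, one of the following holds.*

- ***Far:*** *$\|m\|^2\ge\tau^2k_0$.*
- ***Thin:*** *There are $k\le8k_0$, numbers $u_1\ge\dots\ge u_k\ge0$ with $\sum_j u_j\ge t/5$, and subspaces $W_j$ of dimension $j$, such that for all $j\le k$,*
$$\mathbb E_\rho\|\Pi_{W_j}(q-m)\|\le te^{-u_j}.$$

**Lemma 5.2** (Margin). *If $T^\star$ has margin $\gamma$, there is a constant $\tau>0$ for which the cell given by Claim 4.2 has $\|m\|^2\ge\tau^2t/4$.*

Both proofs use the following notation. The cell is an intersection of at most $J$ halfspaces, with inward unit normals $h_i$. Let $\ell_i$ be the distance from $m$ to the $i$-th bounding hyperplane.

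With margin $\gamma$, we have $\ell_i\ge\gamma$. With anticoncentration, we have $\ell_i>0$: otherwise $\rho$ would be supported on a hyperplane, whose empirical mass is at most $\Delta<w$. Define
$$g_i:=h_i/\ell_i,\qquad y_i(x):=1+\langle g_i,x-m\rangle .$$
Then $y_i\ge0$ on $v$ and $\mathbb E_\rho[y_i]=1$. Every $x$ with $y_i(x)>0$ for all $i$ lies in $v$.

### 5.1 A Lower Bound on Gaussian Measure

**Claim 5.3.** *Let $A\ge2$ and $M\succeq0$ satisfy $\tau^2g_i^\top(\mathrm{Id}+M)^{-1}g_i\le1/A$ for all $i$. Then*
$$\nu_\tau(v)\ \ge\ e^{-\|m\|^2/2\tau^2}\,\det(\mathrm{Id}+M)^{-1/2}\,\big(1-2e^{-A/2}\big)^J.$$

*Proof.* Let $Z:=\{x:|\langle g_i,x\rangle|<1\text{ for all }i\}$, so that $m+Z\subseteq v$. Since $Z=-Z$,
$$\nu_\tau(m+Z)=e^{-\|m\|^2/2\tau^2}\int_Z\cosh\big(\langle m,x\rangle/\tau^2\big)\,d\nu_\tau(x)\ \ge\ e^{-\|m\|^2/2\tau^2}\nu_\tau(Z).$$
Let $\Gamma:=\mathcal N(0,\tau^2(\mathrm{Id}+M)^{-1})$. Its density relative to $\nu_\tau$ is at most $\det(\mathrm{Id}+M)^{1/2}$, so $\nu_\tau(Z)\ge\det(\mathrm{Id}+M)^{-1/2}\,\Gamma(Z)$. Under $\Gamma$, each $\langle g_i,x\rangle$ has variance at most $1/A$. Fact 3.3 then gives $\Gamma(Z)\ge(1-2e^{-A/2})^J$. ∎

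*Proof of Lemma 5.2.* Choose a constant $A\ge 2$ with $(1-2e^{-A/2})^J\ge n^{-1/20}$, and set $\tau^2=\gamma^2/A$. Since $\|g_i\|\le1/\gamma$, Claim 5.3 applies with $M=0$. Combining it with Claim 4.2 and $\delta\ge n^{-1/20}$,
$$e^{-\|m\|^2/2\tau^2}\le n^{1/20}\cdot 2w/\delta\le2n^{-3/20}\le n^{-1/8}.\qquad ∎$$

### 5.2 Proof of Lemma 5.1

We first express anticoncentration in terms of the volumes $V(I)$ from Fact 3.4.

**Claim 5.4.** *Every index set $I$ satisfies $V(I)\le(4/w)(4eL)^{|I|}$.*

*Proof.* We may assume $V(I)>0$ and $s:=|I|\ge1$. Suppose first that $s\le r$. By Markov's inequality, the set
$$E:=\Big\{x:\ y_i(x)\ge0\text{ for }i\in I,\ \ \sum_{i\in I}y_i(x)\le2s\Big\}$$
has $\rho(E)\ge1/2$. It is a cylinder over a simplex in $\mathrm{span}\{g_i:i\in I\}$, whose volume is
$$\frac{(2s)^s}{s!\,V(I)}\le\frac{(2e)^s}{V(I)}.$$
Thus $w/2\le\hat\mu(E)\le(2eL)^s/V(I)+\Delta$. Since $\Delta\le w/4$, we get $V(I)\le(4/w)(2eL)^s$.

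If $s>r$, split $I$ into $\lceil s/r\rceil$ blocks of size at most $r$ and apply Fact 3.4. Since $4/w\le2^r$, the additional factors of $4/w$ multiply to at most $2^s$. ∎

*Proof of Lemma 5.1.* Suppose $\|m\|^2<\tau^2k_0$. We construct a matrix $M$ whose top eigenspaces are the $W_j$.

**Choosing weights.** Choose $\beta_i\ge0$ to maximize
$$\ln\det(\mathrm{Id}+M)-\sum_i\beta_i,\qquad\text{where } M:=\kappa\sum_i\beta_ig_ig_i^\top.$$
A maximizer exists because the first term grows only logarithmically. First-order optimality gives
$$\kappa\, g_i^\top(\mathrm{Id}+M)^{-1}g_i\le1,\quad\text{with equality when }\beta_i>0. \tag{2}$$
Let $\eta_1\ge\eta_2\ge\cdots$ be the eigenvalues of $M$. Multiplying (2) by $\beta_i$ and summing over $i$,
$$\omega:=\sum_i\beta_i=\mathrm{tr}\big((\mathrm{Id}+M)^{-1}M\big)=\sum_j\frac{\eta_j}{1+\eta_j}. \tag{3}$$

**Lower bound on the determinant.** By (2) and $\tau^2=\kappa/A$, Claim 5.3 applies. Its last factor is $(1-\frac1{2J})^J\ge\frac12$. Using $\nu_\tau(v)\le2w/\delta$ and $\delta\ge e^{-k_0}$, we obtain
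$$\det(\mathrm{Id}+M)\ \ge\ \frac{\delta^2e^{-\|m\|^2/\tau^2}}{16w^2}\ \ge\ \frac{e^{-3k_0}}{16w^2}. \tag{4}$$

**Upper bound on the determinant.** Our choice of $\kappa$ gives $e^2\kappa(4eL)^2=1$. By Fact 3.4 and Claim 5.4,
$$\det(\mathrm{Id}+e^2M)=\sum_I(e^2\kappa)^{|I|}V(I)^2\prod_{i\in I}\beta_i\ \le\ \frac{16}{w^2}\prod_i(1+\beta_i)\ \le\ \frac{16e^{\omega}}{w^2}.$$
By convexity, $1+(e^2-1)x\ge e^{2x}$ on $[0,1]$. So (3) gives
$$\frac{\det(\mathrm{Id}+e^2M)}{\det(\mathrm{Id}+M)}=\prod_j\Big(1+(e^2-1)\frac{\eta_j}{1+\eta_j}\Big)\ge e^{2\omega}.$$
Hence $\det(\mathrm{Id}+M)\le16e^{-\omega}/w^2$. Comparing with (4), the factors of $w^2$ cancel, and
$$\omega\le3k_0+\ln256\le4k_0.$$

**Few eigenvalues carry the determinant.** Let $k$ be the number of eigenvalues that are at least $1$. By (3), $k\le2\omega\le8k_0$. The smaller eigenvalues contribute at most $2\omega$ to $\ln\det(\mathrm{Id}+M)$, since $\ln(1+\eta)\le2\eta/(1+\eta)$ for $\eta\le1$. For $j\le k$, set $u_j:=\frac12\ln\eta_j$. Then (4) and $w\le n^{-1/4}$ give
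$$2\sum_{j\le k}u_j\ \ge\ \ln\det(\mathrm{Id}+M)-k\ln2-2\omega\ \ge\ t/2-O(k_0)\ \ge\ 2t/5.$$

**Thinness.** Let $W_j$ be the span of the top $j$ eigenvectors of $M$. Since $\kappa\le1$,
$$\|\Pi_{W_j}(q-m)\|\le e^{-u_j}\sqrt{(q-m)^\top M(q-m)}\le e^{-u_j}\sum_i\sqrt{\beta_i}\,|y_i(q)-1|.$$
Each $|y_i(q)-1|$ has expectation at most $2$ under $\rho$. Also, $2\sum_i\sqrt{\beta_i}\le2\sqrt{J\omega}\le t$, because $\omega=o(t)$. Taking expectations completes the proof. ∎

## 6 Finding a Good Filter: Lemma 4.3

For a live point $p$, let $m_p$ and $\Sigma_p$ be the mean and covariance of the queries in $X_p$. The learner can compute both. We have $\hat\mu(X_p)\ge\delta/n\ge n^{-2}$, so Lemma 3.5(2) applies to each $X_p$ and to $X\cap v$. In particular, $\|m_p\|,\|m\|\le R$. Recall that $\rho$ is a mixture of the uniform distributions on the sets $X_p\subseteq v$.

### 6.1 Far Cells

**Claim 6.1.** *If $\|m\|^2\ge K>0$, then for some live $p$, the halfspace $F=\{x:\langle m_p,x\rangle\ge K/2\}$ satisfies*
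$$\rho(F)\ge\frac{K^2}{4R^4}\qquad\text{and}\qquad\hat\mu(F)\le2\exp\Big(-\frac{K^2}{4B^2R^2}\Big)+\Delta.$$

*Proof.* The vector $m$ is a convex combination of the $m_p$, so some $p$ has $\langle m_p,m\rangle\ge K$. Under $\rho$, the variable $Z=\langle m_p,q\rangle$ has mean at least $K$ and second moment at most $R^4$. By Cauchy–Schwarz,
$$K/2\le\mathbb E_\rho\big[Z\cdot\mathbf 1\{Z\ge K/2\}\big]\le R^2\sqrt{\rho(F)}.$$
The halfspace $F$ is at distance at least $K/(2R)$ from the origin. Subgaussianity and Lemma 3.5(1) give the second bound. ∎

### 6.2 Thin Cells

Throughout this subsection, we assume anticoncentration as in Lemma 5.1. Let $U(p,u)$ be the span of the eigenvectors of $\Sigma_p$ with eigenvalue at most $e^{-u/4}$. We only use values $u\ge\lambda^2$, for which every fixed power of $t$ is $e^{o(u)}$.

**Claim 6.2.** *Let $\lambda^2\le u\le t$.*

1. *Every live $p$ has $\dim U(p,u)\le17t/u$.*
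2. *If a subspace $W$ satisfies $\mathbb E_\rho\|\Pi_W(q-m)\|\le te^{-u}$, then some live $p$ has $\|h-\Pi_{U(p,u)}h\|\le e^{-u/8}$ for all unit vectors $h\in W$.*

*Proof.* (1) Let $V\subseteq U(p,u)$ have dimension $s=\min\{\dim U(p,u),r\}$, and assume $s\ge1$. By Markov's inequality, at least half of $X_p$ satisfies
$$\|\Pi_V(q-m_p)\|\le\sqrt{2s}\,e^{-u/8}.$$
A ball of this radius in $V$ has volume at most $(6e^{-u/8})^s$. Therefore $n^{-2}/2\le(6Le^{-u/8})^s+\Delta$, which gives $s\le17t/u$. This is less than $r$, so $s=\dim U(p,u)$.

(2) By averaging, some live $p$ has $\mathbb E_{X_p}\|\Pi_W(q-m)\|\le te^{-u}$. Fix a unit vector $h\in W$, and let $Z=|\langle h,q-m\rangle|$ for $q\sim X_p$. Then $\mathbb EZ\le te^{-u}$ and $\mathbb EZ^4\le(2R)^4$. By Hölder's inequality,
$$h^\top\Sigma_ph\le\mathbb EZ^2\le(\mathbb EZ)^{2/3}(\mathbb EZ^4)^{1/3}\le e^{-u/2}.$$
On the other hand, $h^\top\Sigma_ph\ge e^{-u/4}\|h-\Pi_{U(p,u)}h\|^2$. ∎

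In case (a), one thin direction suffices, and we find it by enumeration.

**Claim 6.3** (Slabs). *In case (a), with $k_0=t^{2/3}$, a family of candidates computable in polynomial time contains a good filter whenever the cell is thin.*

*Proof.* Set $u:=t^{1/3}/40$. For each live $p$, form an $e^{-u/8}$-net of the unit sphere of $U(p,u)$ by normalizing the points of a cubic grid. In dimension $D\le17t/u$, this net has size $(O(\sqrt D)\,e^{u/8})^D=n^{O(1)}$. The candidates are the slabs
$$F=\{x:|\langle h,x-q_0\rangle|\le4e^{-u/9}\},$$
where $h$ is a net point and $q_0$ is a sampled query.

If the cell is thin, then $u_1\ge t/(40k_0)=u$. Let $h^\star$ be a unit vector spanning $W_1$. By Claim 6.2(2), some net point has $\|h-h^\star\|\le3e^{-u/8}$. Hence
$$\mathbb E_\rho|\langle h,q-m\rangle|\le te^{-u}+6Re^{-u/8}\le e^{-u/9}.$$
At least half of $\rho$ therefore satisfies $|\langle h,q-m\rangle|\le2e^{-u/9}$. Taking $q_0$ from this half gives $\rho(F)\ge1/2$.

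Anticoncentration gives $\hat\mu(F)\le8Le^{-u/9}+\Delta$. Since $G=o(u)$ and $\alpha=o(1)$, we have $\alpha_F=o(1)$, so $F$ is good. ∎

In case (b), we use many thin directions at once. Enumerating them would be too slow, so we take a small ball in all of $U(p,u)$. Such a ball captures less of the cell, which accounts for the extra space.

**Claim 6.4** (Balls). *In case (b), with $k_0=t/\lambda^4$, a family of candidates computable in polynomial time contains a good filter whenever the cell is thin.*

*Proof.* For each integer $1\le j\le8k_0$, set
$$u:=\frac{t}{5j\lambda}\ \ge\ \frac{\lambda^3}{40},\qquad \varepsilon:=e^{-u/\sqrt\lambda}.$$
The candidates are the cylinders
$$F=\{x:\|\Pi_{U(p,u)}(x-q_0)\|\le4\varepsilon\},$$
over all such $j$, all live $p$ and all sampled queries $q_0$.

Suppose the cell is thin. Since $\sum_{j\le k}1/j<\lambda$ and $\sum_j u_j\ge t/5$, some $j$ has $u_j\ge t/(5j\lambda)$. Fix this $j$ and its value $u$. Take $p$ from Claim 6.2(2) applied to $W_j$, and write $U=U(p,u)$ and $D=\dim U\le17t/u$.

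**The cell is thin inside $U$.** The subspace $W':=\Pi_UW_j$ has dimension $j$. Each unit vector $h'\in W'$ equals $\Pi_Uh$ for some $h\in W_j$ with $\|h\|\le2$ and $\|h-h'\|\le2e^{-u/8}$. Summing over an orthonormal basis of $W'$,
$$\mathbb E_\rho\|\Pi_{W'}(q-m)\|\le j\big(2te^{-u}+4Re^{-u/8}\big)\le e^{-u/9}\le\varepsilon/4.$$
Also $\mathbb E_\rho\|\Pi_U(q-m)\|\le\sqrt D\,R\le t^2/4$. So at least half of $\rho$ satisfies both
$$\|\Pi_{W'}(q-m)\|\le\varepsilon\qquad\text{and}\qquad\|\Pi_U(q-m)\|\le t^2. \tag{5}$$

**Some ball captures enough of the cell.** A ball of radius $t^2$ in the orthogonal complement of $W'$ in $U$ can be covered by at most $N:=(3t^2/\varepsilon)^{D-j}$ balls of radius $\varepsilon$. Hence the projections to $U$ of the queries satisfying (5) are covered by at most $N$ balls of radius $2\varepsilon$. One of these has $\rho$-mass at least $1/(2N)$. Taking $q_0$ in it gives a candidate with $\rho(F)\ge1/(2N)$. Moreover,
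$$\ln N\le\frac{17t}{u}\Big(\frac u{\sqrt\lambda}+3\lambda\Big)\le\frac{18t}{\sqrt\lambda},$$
so $\rho(F)\ge2\alpha$.

**That ball has small total mass.** Since $D\le r$, anticoncentration gives $\hat\mu(F)\le(8L\varepsilon)^D+\Delta$. We have $\varepsilon^j=\exp(-t/(5\lambda^{3/2}))$ and $D\lambda=O(t/\lambda^2)$. Therefore
$$N\hat\mu(F)\le\varepsilon^j(24Lt^2)^D+N\Delta\le\exp\Big(-\frac{t}{5\lambda^{3/2}}+O\Big(\frac t{\lambda^2}\Big)\Big)+N\Delta\le\frac{e^{-G}}4 .$$
Thus $\rho(F)\ge2e^G\hat\mu(F)$, and $F$ is good. ∎

### 6.3 Putting the Cases Together

*Proof of Lemma 4.3.* In cases (a) and (b), apply Lemma 5.1 with $k_0=t^{2/3}$ and $k_0=t/\lambda^4$, respectively. Both choices satisfy $G\le k_0=o(t)$. Let $K:=\tau^2k_0=\Theta(k_0/\lambda)$. The candidates are the halfspaces of Claim 6.1, together with the slabs of Claim 6.3 in case (a) or the cylinders of Claim 6.4 in case (b).

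If the cell is thin, those claims give a good filter. If it is far, Claim 6.1 gives a halfspace $F$ with the following bounds.

- In case (a), $\rho(F)=\Omega(t^{-2/3}/\lambda^2)$ and $\hat\mu(F)\le\exp(-\Omega(t^{1/3}/\lambda^2))$. Here $\alpha=t^{-2/3}/\lambda^3$ and $G=t^{1/3}/\lambda^3$.
- In case (b), $\rho(F)=\Omega(\lambda^{-10})$ and $\hat\mu(F)\le\exp(-\Omega(t/\lambda^{10}))$. Here $\alpha=e^{-19t/\sqrt\lambda}$ and $G=t/\lambda^{11}$.

In both cases, $\rho(F)\ge2\max\{\alpha,e^G\hat\mu(F)\}$.

In case (c), Lemma 5.2 lets us apply Claim 6.1 with $K=\tau^2t/4$. This gives $\rho(F)=\Omega(1)$ and $\hat\mu(F)\le n^{-\Omega(1)}$. So $F$ is good when $\alpha$ and $c$ are small enough constants.

Finally, each candidate is specified by $O(\log n)$ vectors, which gives the bounds on storage and testing. ∎

## 7 Searching Without a Tree: Theorem 2

Assume the queries are $B$-subgaussian and $L$-anticoncentrated up to dimension one. Let $b:=\lfloor t/(10\lambda)\rfloor$. The idea is to find a fairly close point by sampling, and then rule out most others using cheap approximate comparisons.

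**Preprocessing.** Choose $b$ independent uniform *pivots* from $P$. For a pivot $z$ and a point $p\ne z$, let
$$f_{z,p}(x)=\langle h,x\rangle-\theta,\qquad h=\frac{p-z}{\|p-z\|},$$
be the signed distance to their bisector. It is positive exactly when $x$ is closer to $p$ than to $z$.

We store $\theta$ and an approximation $\tilde h$ of $h$. The coordinates with $|h_i|>t/\sqrt d$ number at most $d/t^2$, and are stored exactly. The others are rounded to the nearest multiple of $t^{-3}/\sqrt d$. Thus $\|\tilde h-h\|\le t^{-3}$, and each rounded coordinate takes one of at most $3t^4$ values.

Group the coordinates into fixed blocks of length at most $b$, putting zeros in place of those stored exactly. A block has at most $(3t^4)^b\le\sqrt n$ possible patterns, so it is stored as one index. The total space is $b\cdot n\cdot O(d/b)=O(nd)$.

**Query.**

1. Find the pivot $z$ closest to $q$.
2. For each block and each pattern, tabulate the pattern's inner product with that block of $q$. This takes time $O(d\sqrt n)$.
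3. For each $p\neq z$, compute $\tilde f_{z,p}(q)=\langle\tilde h,q\rangle-\theta$ from the tables in time $O(d/b)$.
4. Compute exact distances to $z$ and to every $p$ with $\tilde f_{z,p}(q)\ge-t^{-2}$. Return the closest.

*Proof of Theorem 2.* By subgaussianity and a union bound over the at most $bn$ pairs $(z,p)$, all errors $|\tilde f_{z,p}(q)-f_{z,p}(q)|$ are at most $t^{-2}$, except with probability $2bn\,e^{-t^2/B^2}\le1/n$. The exceptional event adds only $O(d)$ to the expected time.

Outside this event, every point closer than $z$ is examined in Step 4, so the answer is correct. Moreover, every examined point $p\ne z$ has $f_{z,p}(q)\ge-2t^{-2}$. There are two kinds of such points.

- Those with $f_{z,p}(q)>0$ are closer than all $b$ pivots. Their expected number is at most $n/(b+1)$.
- The rest have $f_{z,p}(q)\in[-2t^{-2},0]$. Applying anticoncentration to all pairs $(z,p)$, their expected number is at most $bn\cdot2L/t^2=O(n/b)$.

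The expected query time, over the pivots and the query, is therefore $O(nd/b)=O(nd\log\log n/\log n)$. ∎

## References

- [APS26] J. Alman, S. Patel, R. Servedio. Learning functions of halfspaces. arXiv:2603.08700, 2026.
- [BDGL16] A. Becker, L. Ducas, N. Gama, T. Laarhoven. New directions in nearest neighbor searching with applications to lattice sieving. SODA 2016.
- [CD07] L. Cayton, S. Dasgupta. A learning framework for nearest neighbor search. NeurIPS 2007.
- [Chr17] T. Christiani. A framework for similarity search with space-time tradeoffs using locality-sensitive filtering. SODA 2017.
- [Cla88] K. Clarkson. A randomized algorithm for closest-point queries. SIAM J. Comput., 1988.
- [GL24] J. Gao, C. Long. RaBitQ: Quantizing high-dimensional vectors with a theoretical error bound for approximate nearest neighbor search. Proc. ACM Manag. Data, 2024.
- [GR17] R. Gupta, T. Roughgarden. A PAC approach to application-specific algorithm selection. SIAM J. Comput., 2017.
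- [JDS11] H. Jégou, M. Douze, C. Schmid. Product quantization for nearest neighbor search. IEEE TPAMI, 2011.
- [KP26] A. Kalavas, I. Psarros. Space-efficient approximate spherical range counting in high dimensions. arXiv:2603.12106, 2026.
- [KPW26] S. Khanna, A. Padaki, E. Waingarten. Learning partition trees for nearest neighbor search. arXiv:2607.09909, 2026.
- [KW60] J. Kiefer, J. Wolfowitz. The equivalence of two extremum problems. Canad. J. Math., 1960.
- [PV26] S. Patel, S. Vempala. Tight bounds for learning polyhedra with a margin. arXiv:2604.14614, 2026.
- [RV15] M. Rudelson, R. Vershynin. Small ball probabilities for linear images of high-dimensional distributions. IMRN, 2015.
- [SB14] S. Shalev-Shwartz, S. Ben-David. *Understanding Machine Learning*. Cambridge University Press, 2014.
- [Šid67] Z. Šidák. Rectangular confidence regions for the means of multivariate normal distributions. JASA, 1967.

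## A Omitted Proof from Section 3

*Proof of Lemma 3.5.* (1) For a class of VC dimension $\mathsf v$, a sample of size $O((\mathsf v+\log n)/\Delta^2)$ estimates all probabilities within $\Delta$, except with probability $1/n$ [SB14, Theorem 6.8].

Inequalities of degree at most two define halfspaces in $O(d^2)$ dimensions. By Sauer's lemma, unions and intersections of $n+1$ of them have VC dimension $O(nd^2\log n)$. The events $\{p^\star\in Y\}$ have VC dimension at most $n$. The class in the statement therefore has VC dimension $n^{O(1)}$.

(2) By subgaussianity and a union bound, every coordinate of every sampled query is $O(\sqrt t)$ in absolute value, except with probability $1/n$. Since $d\le n$, all sampled queries then have norm at most $n$. By part (1), every unit vector $h$ satisfies
$$\hat\mu\big(|\langle h,q\rangle|\ge3B\sqrt t\big)\le2n^{-9}+\Delta\le3n^{-9}.$$
So if $\hat\mu(Z)\ge n^{-2}$, then
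$$\mathbb E_{q\sim Z}[\langle h,q\rangle^4]\le(3B\sqrt t)^4+n^2\cdot3n^{-9}\cdot n^4\le R^4.\qquad ∎$$
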